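# Short proofs of the nonlocal Alexandrov and Delaunay theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cabré, Fall, Solà-Morales and Weth proved that a bounded set with constant nonlocal mean curvature is a ball, and that periodic bands with constant nonlocal mean curvature bifurcate from a straight band in the plane. We give short proofs of both theorems. The first comes from estimating one integral from above and from below. It uses no moving planes, no formula for the derivative of the curvature, and no regularity theory. The second comes from a power series in a Wiener algebra and uses no Hölder or Schauder estimates.

## 1. Introduction

Fix $\alpha\in(0,1)$. Let $E\subset\mathbb R^N$ be an open set with $C^{1,\beta}$ boundary, where $\alpha<\beta\le1$. As usual, this means that near each boundary point $E$ is the subgraph of a $C^{1,\beta}$ function. The nonlocal mean curvature of $E$ at $x\in\partial E$ is

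$$H_E(x)=\mathrm{PV}\!\int_{\mathbb R^N}\frac{1_{E^c}(y)-1_E(y)}{|x-y|^{N+\alpha}}\,dy .$$

We prove the two main results of [CFSW], Theorems 1.1 and 1.2 there, in the following forms.

**Theorem A.** *Let $E$ be a nonempty bounded open set, not necessarily connected, with $C^{1,\beta}$ boundary for some $\beta\in(\alpha,1]$. If $H_E$ is constant on $\partial E$, then $E$ is a ball.*

**Theorem B.** *There are $R,a_0>0$, depending only on $\alpha$, and a real-analytic map*

$$(-a_0,a_0)\ni a\longmapsto(\lambda(a),v_a)\in(0,\infty)\times C^2(\mathbb R/2\pi\mathbb Z)$$

*with the following properties.*

1. *$\lambda(0)=1$, $v_0=0$, each $v_a$ is even, and $\int_0^{2\pi}v_a(s)\cos s\,ds=0$.*
2. *The functions*
$$u_a(s)=R+\frac{a}{\lambda(a)}\big\{\cos(\lambda(a)s)+v_a(\lambda(a)s)\big\}$$
*are positive, and the bands $E_a=\{(s_1,s_2):|s_2|<u_a(s_1)\}$ all have the same constant nonlocal mean curvature $h_R>0$.*
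3. *For $a\ne0$ the minimal period of $u_a$ is $2\pi/\lambda(a)$, and $E_a\ne E_{a'}$ whenever $a\ne a'$.*

In [CFSW], Theorem A is stated for $C^{2,\beta}$ boundaries, and Theorem B with a continuous branch in $C^{1,\beta}$. The statements above therefore contain the original ones.

### Previous proofs

Theorem A was proved independently in [CFSW] and by Ciraolo, Figalli, Maggi and Novaga [CFMN]. These are the simplest proofs I know of. Both move a plane to a critical position and then treat two cases, interior touching and orthogonal intersection. For the second case they prove that $H_E$ is $C^1$ and identify its tangential derivative as a more singular integral. This is the technical part of both proofs, and it uses $C^{2,\beta}$ regularity.

In [CFMN] the hypothesis is lowered to $C^{1,\alpha}$ by invoking the regularity theory of Barrios, Figalli and Valdinoci. We do not consider the endpoint $\beta=\alpha$. The extensions to other kernels in [BF, BFR, CG] also use moving planes.

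Theorem B was proved in [CFSW] by the implicit function theorem in Hölder spaces. The main work is to show that the curvature operator is $C^1$ between these spaces. The linearization is then inverted using Sobolev spaces and Hölder regularity for the fractional Laplacian. Extensions to higher dimensions and anisotropic kernels appear in [CFW, AB].

### What is new

Fix a unit vector $e$. A *chord* of $E$ is a connected component of the intersection of $E$ with a line parallel to $e$. For $x\in E$, let $p,q\in\partial E$ be the endpoints of the chord through $x$, and let

$$m_e(x)=\tfrac12(p+q)\cdot e$$

be the height of its midpoint. We deduce Theorem A from the following inequality.

**Proposition.** *Let $E$ be a nonempty bounded open set with $C^{1,\beta}$ boundary, $\beta\in(\alpha,1]$. Suppose that $E$ has diameter $D$ and barycenter $0$. Then for every unit vector $e$ and every $h\in\mathbb R$,*

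$$\int_E m_e^2\,dx\;\le\;\frac{D^{N+\alpha+3}}{(N+\alpha)\,|E|}\int_{\partial E}|H_E-h|\,d\sigma. \tag{1}$$

The proof needs only Fubini's theorem, dominated convergence, and the area formula for a projection. For Theorem B, we observe that in a weighted Wiener algebra a single exact identity, (7) below, controls the whole singular part of the operator. The linearization is then inverted by dividing Fourier coefficients. To my knowledge, inequality (1) and both proofs are new.

### Sources of the ideas

The field $-m_e\,e$ is the initial velocity of Brock's continuous Steiner symmetrization [Br]. Carrillo, Hittmeir, Volzone and Yao [CHVY] used such a symmetrization to prove symmetry of critical points of interaction energies. Lemma 1 below is a variant of their comparison of two intervals.

Gómez-Serrano, Park, Shi and Yao [GPSY] used the method to prove the analogue of Theorem A for locally integrable Riesz kernels. Delgadino and Vaughan [DV] combined it with a regularization of the kernel to treat $W^{s,p}$ seminorms of continuous functions, for $p>1$. Ghomi [Gh] uses a Steiner variation for classical curvatures of convex hypersurfaces. Here we keep only the velocity, as a test function, so there is no flow to construct and no energy to differentiate.

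In Section 3, expanding in a Wiener algebra is a device from work on the Muskat problem, for example [CCGS]. The graph formula, the eigenvalue computation and the rescaling follow [CFSW], and are derived again below. Division by the amplitude is the argument of Crandall and Rabinowitz [CR]. No result of any of these papers is assumed.

## 2. Proof of Theorem A

### Two intervals

**Lemma 1.** *Let $I,J\subset\mathbb R$ be bounded intervals, and let $\delta$ be the midpoint of $I$ minus the midpoint of $J$. Let $\phi:\mathbb R\to\mathbb R$ be continuous and odd, with $u\,\phi(u)\ge cu^2$ for all $u\in I-J$. Then*

$$\delta\int_I\int_J\phi(s-t)\,dt\,ds\;\ge\;c\,\delta^2\,|I|\,|J| .$$

*Proof.* Exchanging $I$ and $J$ if necessary, assume $\delta\ge0$. The overlap $w(u)=|I\cap(J+u)|$ vanishes outside $I-J$ and is a nonincreasing function of $|u-\delta|$. Hence $w(u)\ge w(-u)\ge 0$ for $u\ge0$. For the odd function $\psi(u)=\phi(u)-cu$ we get

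$$\int_I\int_J\psi(s-t)\,dt\,ds=\int_0^\infty\psi(u)\big(w(u)-w(-u)\big)\,du\ge0 .$$

Since $\int_I\int_J(s-t)\,dt\,ds=\delta|I||J|$, the lemma follows. ∎

### Proof of the Proposition

**Step 1: smoothing the kernel.** For $\varepsilon\ge0$ put $K_\varepsilon(z)=(|z|^2+\varepsilon)^{-(N+\alpha)/2}$. For $\varepsilon>0$ the function

$$H_\varepsilon(x)=\int_{\mathbb R^N}(1_{E^c}-1_E)(y)\,K_\varepsilon(x-y)\,dy=\|K_\varepsilon\|_{L^1}-2\int_EK_\varepsilon(x-y)\,dy$$

is smooth on all of $\mathbb R^N$. The usual argument for the existence of $H_E$ also shows that $H_\varepsilon\to H_E$ uniformly on $\partial E$, as follows.

Given $x\in\partial E$, choose coordinates in which $x=0$ and the tangent half-space to $E$ is $P=\{y_N<0\}$. Then $E$ and $P$ differ only inside

$$W=\{y:|y_N|\le M|y|^{1+\beta}\},$$

for a constant $M$ independent of $x$. Near $0$ this is the $C^{1,\beta}$ condition, and away from $0$ it holds once $M$ is large. The set $W$ occupies a fraction $O(\min\{r^\beta,1\})$ of the sphere of radius $r$. Since $\beta>\alpha>0$, it follows that $\int_WK_0<\infty$. Now write

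$$1_{E^c}-1_E=(1_{P^c}-1_P)+2(1_P-1_E).$$

The first term is odd and contributes nothing to $H_E(x)$ or $H_\varepsilon(x)$. By dominated convergence,

$$\sup_{\partial E}|H_\varepsilon-H_E|\le2\int_W(K_0-K_\varepsilon)\longrightarrow0\qquad(\varepsilon\to0). \tag{2}$$

**Step 2: a lower bound for $\int_E m\,\partial_eH_\varepsilon$.** Write $m=m_e$. Since $E$ is open, the heights of the two endpoints of the chord through $x$ are semicontinuous in $x$, so $m$ is Borel. On each chord, $m$ is constant and equals the average of $x\cdot e$. Because the barycenter is $0$, we have $|m|\le D$ and $\int_Em=\int_Ex\cdot e\,dx=0$.

Let $x=x'+se$ and $y=y'+te$ run through two chords, where $x',y'\in e^\perp$, $s\in I$ and $t\in J$. Then $-\partial_eK_\varepsilon(x-y)=\phi(s-t)$, where

$$\phi(u)=\frac{(N+\alpha)\,u}{(|x'-y'|^2+u^2+\varepsilon)^{(N+\alpha+2)/2}} .$$

Since $|x-y|\le D$, Lemma 1 applies with $\delta=m(x)-m(y)$ and

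$$c=c_\varepsilon:=(N+\alpha)(D^2+\varepsilon)^{-(N+\alpha+2)/2}.$$

We first use that $\partial_eK_\varepsilon$ is odd, and then apply Fubini's theorem and Lemma 1 on each pair of chords. All integrands are bounded, and we obtain

$$\begin{aligned}
\int_Em\,\partial_eH_\varepsilon\,dx
&=-2\int_E\int_Em(x)\,\partial_eK_\varepsilon(x-y)\,dy\,dx\\
&=-\int_E\int_E\big(m(x)-m(y)\big)\,\partial_eK_\varepsilon(x-y)\,dy\,dx\\
&\ge c_\varepsilon\int_E\int_E\big(m(x)-m(y)\big)^2\,dy\,dx
\;=\;2c_\varepsilon|E|\int_Em^2\,dx .
\end{aligned}\tag{3}$$

**Step 3: an upper bound for the same integral.** The integral of $m\,\partial_eH_\varepsilon$ along a chord from $p$ to $q$ equals

$$m\,\big(H_\varepsilon(q)-H_\varepsilon(p)\big)\le D\big(|H_\varepsilon(p)-h|+|H_\varepsilon(q)-h|\big).$$

Each point of $\partial E$ is an endpoint of at most two chords. The orthogonal projection $\partial E\to e^\perp$ has Jacobian at most $1$. So Fubini's theorem and the area formula give

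$$\int_Em\,\partial_eH_\varepsilon\,dx
\le2D\int_{e^\perp}\sum_{p\in\partial E\cap(x'+\mathbb Re)}|H_\varepsilon(p)-h|\,dx'
\le2D\int_{\partial E}|H_\varepsilon-h|\,d\sigma. \tag{4}$$

Combine (3) with (4), and let $\varepsilon\to0$ using (2). This proves (1). ∎

### Conclusion of the proof of Theorem A

Translate $E$ so that its barycenter is $0$. Since $H_E$ is constant, (1) shows that for every $e$ we have $m_e=0$ almost everywhere in $E$.

Suppose there are $x\in E$ and $y\notin\overline E$ with $|y|<|x|$. Take $e=(x-y)/|x-y|$. For all small $z\in\mathbb R^N$, the point $x+z$ is in $E$, while the point $y+z$, which lies below it on the same line, is not. The chord through $x+z$ therefore starts at or above $y+z$ and ends above $x+z$. Thus

$$2m_e(x+z)\ge(x+y+2z)\cdot e=\frac{|x|^2-|y|^2}{|x-y|}+2z\cdot e>0$$

for all small $z$, a contradiction.

Hence $\overline E$ is the closed ball with center $0$ and radius $\sup_E|x|$. Being locally a subgraph, $E$ is the interior of its closure. So $E$ is a ball. ∎

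## 3. Proof of Theorem B

We use the analytic implicit function theorem [De, §15] in the following form. Let $\Psi(a,\xi)$ be a real-analytic map between Banach spaces with $\Psi(0,\xi_0)=0$, and suppose $D_\xi\Psi(0,\xi_0)$ is an isomorphism. Then for small $a$ there is a real-analytic map $a\mapsto\xi(a)$ with $\xi(0)=\xi_0$ and $\Psi(a,\xi(a))=0$.

### The curvature of a band

Let $u>0$ be periodic and $C^2$. Let $\mathcal H(u)(s)$ be one half of the nonlocal mean curvature of $\{|s_2|<u(s_1)\}$ at $(s,u(s))$. By symmetry, the curvature at $(s,-u(s))$ is the same. Put

$$\kappa_t(\rho)=(t^2+\rho^2)^{-1-\alpha/2},\qquad F(p)=\int_0^p\kappa_1(\rho)\,d\rho,\qquad G_t(b)=\int_b^\infty\kappa_t(\rho)\,d\rho .$$

On the vertical line $s_1=s+t$, use the coordinate $\rho=u(s)-s_2$. There the band is the interval $u(s)-u(s+t)<\rho<u(s)+u(s+t)$. The contribution of this line to $\mathcal H(u)(s)$ is therefore

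$$\int_0^\infty\kappa_t-\int_{u(s)-u(s+t)}^{u(s)+u(s+t)}\kappa_t
=\frac1{|t|^{1+\alpha}}F\Big(\frac{u(s)-u(s+t)}{|t|}\Big)+G_t\big(u(s)+u(s+t)\big).$$

The principal value can be computed by pairing the lines $t$ and $-t$. Indeed, as in Step 1 above, subtracting the tangent half-plane makes the integral absolutely convergent, and the contributions of that half-plane on the two lines cancel. With

$$p_tu=\frac{u-u(\cdot-t)}t,\qquad q_tu=\frac{u(\cdot+t)-u}t,$$

we obtain

$$\mathcal H(u)=\int_0^\infty\big[F(p_tu)-F(q_tu)\big]\frac{dt}{t^{1+\alpha}}+\int_{\mathbb R}G_t\big(u+u(\cdot+t)\big)\,dt. \tag{5}$$

In particular, the straight band $u\equiv r$ has curvature $h_r=2\int_{\mathbb R}G_t(2r)\,dt\in(0,\infty)$.

### Analyticity

For $\sigma\ge0$, let $A^\sigma$ be the Banach space of real $2\pi$-periodic functions $w=\sum_{k\in\mathbb Z}\hat w_ke^{iks}$ with

$$\|w\|_{A^\sigma}=\sum_k(1+|k|)^\sigma|\hat w_k|<\infty .$$

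It is a Banach algebra, because $1+|j+k|\le(1+|j|)(1+|k|)$. Its norm dominates the supremum norm, and translations act on it isometrically and continuously. The space $A^{2+\alpha}$ embeds in $C^2$.

**Lemma 2.** *For each constant $r>0$, the map $\mathcal H$ is real-analytic from a neighborhood of $r$ in $A^{2+\alpha}$ to $A^1$. Its derivative at $r$ satisfies $\mathcal H'(r)\cos(k\,\cdot)=\mu_k(r)\cos(k\,\cdot)$, where*

$$\mu_k(r)=\int_{\mathbb R}\frac{1-\cos kt}{|t|^{2+\alpha}}\,dt-\int_{\mathbb R}\frac{1+\cos kt}{(t^2+4r^2)^{1+\alpha/2}}\,dt. \tag{6}$$

*Proof.* Write $u=r+w$ and $\|w\|=\|w\|_{A^{2+\alpha}}$. Let $\gamma=\int_{\mathbb R}(1-\cos t)|t|^{-2-\alpha}\,dt\in(0,\infty)$.

*The first integral in (5).* The Fourier multipliers of $p_t$ and $q_t$ have modulus at most $|k|$. So $\|p_tw\|_{A^1}$ and $\|q_tw\|_{A^1}$ are at most $\|w\|$. The multiplier of $p_t-q_t$ is $(2-2\cos kt)/t$, and Tonelli's theorem gives

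$$\int_0^\infty\|p_tw-q_tw\|_{A^1}\frac{dt}{t^{1+\alpha}}=\gamma\sum_k(1+|k|)\,|k|^{1+\alpha}|\hat w_k|\le\gamma\|w\|. \tag{7}$$

Replacing one factor at a time, we see that the $n$-linear map

$$T_n(w_1,\dots,w_n)=\int_0^\infty\Big(\prod_{j=1}^np_tw_j-\prod_{j=1}^nq_tw_j\Big)\frac{dt}{t^{1+\alpha}}$$

from $(A^{2+\alpha})^n$ to $A^1$ is given by an absolutely convergent integral and has norm at most $n\gamma$. The Taylor series $F(p)=\sum_{n\ge1}f_np^n$ has radius of convergence $1$, and $f_1=1$. Hence for $\|w\|<1$ the first integral in (5) is the absolutely convergent power series $\sum_nf_nT_n(w,\dots,w)$.

*The second integral in (5).* On the complex disc $|\rho-2r|\le r$ we have $|\rho|\ge r$ and $|\arg\rho|\le\pi/6$, so $\operatorname{Re}\rho^2\ge r^2/2$. There $\kappa_t$ is holomorphic and bounded by $(t^2+r^2/2)^{-1-\alpha/2}$, which is integrable in $t$. Since $G_t'=-\kappa_t$ and $G_t(2r)$ is integrable in $t$, Cauchy's estimates give

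$$G_t(2r+\xi)=\sum_{n\ge0}g_n(t)\,\xi^n\quad(|\xi|<r),\qquad\int_{\mathbb R}|g_n(t)|\,dt\le Cr^{-n}.$$

So for $\|w\|<r/2$ the second integral in (5) is the power series

$$\sum_{n\ge0}\int_{\mathbb R}g_n(t)\big(w+w(\cdot+t)\big)^n\,dt,$$

whose $n$-th term comes from an $n$-linear map of norm at most $C(2/r)^n$.

This proves analyticity. The linear terms of the two series add up to

$$\mathcal H'(r)w=T_1w-\int_{\mathbb R}\kappa_t(2r)\big(w+w(\cdot+t)\big)\,dt .$$

Taking $w=\cos(k\,\cdot)$ gives (6). ∎

### The bifurcation

By (6), $\mu_1'(r)>0$ for all $r>0$. Also $\mu_1(r)\to-\infty$ as $r\to0$, and $\mu_1(r)\to\gamma$ as $r\to\infty$. Let $R$ be the unique zero of $\mu_1$. A change of variables gives $\mu_k(r)=k^{1+\alpha}\mu_1(kr)$ for $k\ge1$. Therefore

$$\mu_0(R)<0,\qquad 0<\mu_1(2R)\le\frac{\mu_k(R)}{k^{1+\alpha}}\le\gamma\quad\text{for }k\ge2. \tag{8}$$

Let $Y$ be the space of even functions in $A^1$. Let $X$ be the space of even $v\in A^{2+\alpha}$ with $\int_0^{2\pi}v(s)\cos s\,ds=0$. By reflection symmetry, $\mathcal H$ maps even functions to even functions. By Lemma 2,

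$$\Psi(a,r,v)=\int_0^1\mathcal H'\big(r+\theta a(\cos+v)\big)[\cos+v]\,d\theta$$

is a real-analytic map from a neighborhood of $(0,R,0)$ in $\mathbb R\times\mathbb R\times X$ to $Y$. It satisfies

$$a\,\Psi(a,r,v)=\mathcal H\big(r+a(\cos+v)\big)-\mathcal H(r),\qquad\Psi(0,r,v)=\mu_1(r)\cos+\mathcal H'(r)v .$$

Thus $\Psi(0,R,0)=0$, and the derivative of $\Psi$ in $(r,v)$ at this point is

$$\Big(\dot r,\ \sum_{k\ne1}b_k\cos ks\Big)\longmapsto\mu_1'(R)\,\dot r\cos s+\sum_{k\ne1}\mu_k(R)\,b_k\cos ks ,$$

with sums over integers $k\ge0$. By (8), $|\mu_k(R)|$ is comparable to $(1+k)^{1+\alpha}$ for $k\neq1$. This is exactly the ratio of the weights defining $X$ and $Y$. Since also $\mu_1'(R)>0$, the derivative is an isomorphism from $\mathbb R\times X$ onto $Y$.

The implicit function theorem now gives a real-analytic curve $(r(a),v_a)\in\mathbb R\times X$, for $|a|<a_0$, with $r(0)=R$, $v_0=0$ and $\Psi(a,r(a),v_a)=0$. For $a_0$ small, the function $r(a)+a(\cos+v_a)$ is positive, and its band has constant curvature $h_{r(a)}$.

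Put $\lambda(a)=r(a)/R$. Dilation by $1/\lambda(a)$ takes this band to $E_a$, and takes the straight band of half-width $r(a)$ to the one of half-width $R$. It multiplies both curvatures by $\lambda(a)^\alpha$. Hence $E_a$ has constant curvature $h_R$. This proves properties 1 and 2.

The coefficient of $e^{is}$ in $\cos+v_a$ is $1/2$, so every period $T$ of this function satisfies $e^{iT}=1$. For $a\ne0$, the minimal period of $u_a$ is therefore $2\pi/\lambda(a)$. Finally, suppose $u_a=u_{a'}$. If this function is constant, then $a=a'=0$. Otherwise its minimal period gives $\lambda(a)=\lambda(a')$, and its first Fourier coefficient then gives $a=a'$. This proves property 3. ∎
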